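\documentclass[12pt]{iopart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\proofend}{\hfill\rule{1.2ex}{1.2ex}\par\medskip}

\begin{document}
\title{Exact limits on time ordering effects in two-state systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The full range of the time ordering effect is determined for a two-state system driven by any combination of kicks and finite pulses.
Given the total action $A$ of the drive and its Fourier component at the transition frequency, the possible transition probabilities fill an interval. Both ends of this interval are found in closed form for every $A$, together with drives that reach them.
The difference between the probabilities with and without time ordering is shown to lie between $-C_-A^4$ and $C_+A^4$ for all drives, with best possible constants $C_-\simeq0.1132$ and $C_+\simeq0.0161$.
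The least actions at which time ordering alone can cancel or cause a complete transfer of population are also obtained.
\end{abstract}

\maketitle

\section{Introduction}
When a two-state system is driven by a changing field, the interactions at different instants generally fail to commute.
Ignoring their order in the interaction representation gives the first Magnus approximation~\cite{magnus,bcor}, in which the transition probability depends on the field only through its Fourier component at the transition frequency.
This approximation is used in the design of magnetic resonance pulses~\cite{pauly} and in the theory of nonadiabatic transitions~\cite{wei}.
Its error is called the time ordering effect.

Kaplan {\it et al}~\cite{kaplan} and Shakov {\it et al}~\cite{shakov} studied this effect with sudden pulses, or kicks, for which the evolution matrix is a finite product.
Explicit amplitudes for up to three kicks are given in~\cite{shakov}, and the effect is evaluated there for two equal and opposite kicks. It lowers the transition probability when those kicks are weak.
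For longer sequences the product formula quickly becomes unwieldy, and it does not reveal how large the effect can be, or which sign it can have.
General error estimates for the Magnus expansion~\cite{bcor,apel} apply to any drive.
They are quadratic in the total action, however, and give no information about strong drives.
Higher Magnus terms for two-state systems are known in compact form~\cite{wei}, but must be evaluated separately for each pulse.

The problem is also a geometric one, since a driven spin is equivalent to a ball rolling on a plane~\cite{rojo}.
Arthurs and Walsh~\cite{aw} and Jurdjevic~\cite{jurdjevic} found the stationary curves for the problem of rolling a ball along the shortest path. These curves are Euler elasticae.
Deciding which stationary curve is actually the shortest is a separate question, on which Sachkov~\cite{sachkov} obtained necessary conditions.
A related local model, the flat Martinet problem, was solved by Agrachev {\it et al}~\cite{abck}.
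The rolling picture and the appearance of elasticae are taken here from these works.

In this paper we find every transition probability that is compatible with a given total action and a given resonant Fourier component (theorem~\ref{range}).
There is no restriction on the number of kicks, the shape or width of the pulses, or the strength of the field.
The main new step is an interlacing property of the stationary curves, which identifies the global optimum at every action.
From this we derive a quartic bound on the time ordering effect that holds for all drives and has the best possible constants (theorem~\ref{quartic}).
To our knowledge neither result has been given before.
We set $\hbar=1$.

\section{Dynamics of a two-state system}

\subsection{Basic equations}
Let
\begin{equation}
\hat H(t)=-\frac{\Delta E}{2}\sigma_z+V_x(t)\sigma_x+V_y(t)\sigma_y\ ,\qquad \Delta E>0\ .
\end{equation}
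In the interaction representation the coupling is
\begin{equation}
\label{VI}
\hat V_I={\rm Re}\,f\ \sigma_x+{\rm Im}\,f\ \sigma_y\ ,\qquad f(t)=(V_x+\rmi V_y)\,\rme^{\rmi\Delta Et}\ .
\end{equation}
By a {\it drive} we mean any $f$ of finite duration that consists of an integrable function and finitely many kicks $\alpha_j\delta(t-t_j)$. The $\alpha_j$ may be complex.
The evolution matrices with and without time ordering are
$$\hat U=T\rme^{-\rmi\int\hat V_I\rmd t}\ ,\qquad \hat U^{(0)}=\rme^{-\rmi\int\hat V_I\rmd t}\ .$$
We characterize a drive by its total action $A$ and its resonant component $r$,
\begin{equation}
A=\int|f|\,\rmd t\ ,\qquad r=2\left|\int f\,\rmd t\right|\ ,
\end{equation}
and write $L=2A$, so that $0\le r\le L$.
For a train of kicks $A=\sum_j|\alpha_j|$.
The two transition probabilities and the time ordering effect are
\begin{equation}
P_2=|U_{21}|^2\ ,\qquad P_2^{(0)}=\sin^2\frac r2\ ,\qquad Q=P_2-P_2^{(0)}\ .
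\end{equation}

\subsection{Known results}
The following results serve as points of comparison.
\begin{enumerate}
\item Two equal and opposite kicks~\cite{shakov}. With $\epsilon=\sin[\Delta E(t_2-t_1)/2]$,
\begin{equation}
\label{twokicks}
Q=\epsilon^2\sin^2A-\sin^2(\epsilon A)=-\frac13\epsilon^2(1-\epsilon^2)A^4+O(A^6)\ .
\end{equation}
\item Convex chains~\cite{abel}. The ends of a convex chain on a sphere are closer together than those of a convex plane chain with the same sides and angles. In the rolling picture this fixes the sign of $Q$ for a special class of weak kick trains.
\item General drives. Put $\hat\Omega=-\rmi\int^t\hat V_I\,\rmd t'$. The evolution $\rme^{\hat\Omega}$ is generated by $\int_0^1\rme^{\tau\hat\Omega}\hat V_I\rme^{-\tau\hat\Omega}\rmd\tau$, which differs from $\hat V_I$ by at most $\frac12\|[\hat\Omega,\hat V_I]\|$. This gives the standard estimate
\begin{equation}
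\label{comm}
\fl |Q|\le\|\hat U-\hat U^{(0)}\|\le\frac12\int\rmd t\int^t\rmd t'\,\|[\hat V_I(t),\hat V_I(t')]\|\le\frac{A^2}{2}\ .
\end{equation}
The recent all-order estimate of Apel {\it et al}~\cite{apel} is also of order $A^2$ for the first Magnus approximation, and requires $A<1.087$.
\end{enumerate}

\subsection{Pulses as plane curves}
We replace time by the accumulated action $s=2\int^t|f|\,\rmd t'$, giving each kick an interval of length $2|\alpha_j|$.
A dot will denote $\rmd/\rmd s$.
Let $\vec e_1,\vec e_2,\vec e_3$ be the coordinate vectors, and call the plane of $\vec e_1$ and $\vec e_2$ horizontal.
With $\theta=\arg f$ and $\vec u=(\cos\theta,\sin\theta,0)$, the Bloch vector $\vec S$ and the accumulated field $\vec z$ obey
\begin{equation}
\label{sys}
\dot{\vec S}=\vec u\times\vec S\ ,\qquad\dot{\vec z}=\vec u\ ,\qquad\vec S(0)=\vec e_3\ ,\qquad\vec z(0)=0\ .
\end{equation}
A drive is thus a plane curve $\vec z(s)$ of length $L$, with
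$$r=|\vec z(L)|\ ,\qquad P_2=\frac{1-S_3(L)}{2}\ .$$

Conversely, every plane curve of finite length comes from a drive.
A polygon comes from a train of $\sigma_x$ kicks alone: a side of length $2\alpha_j$ and direction $\theta_j$ is produced by a kick of strength $\alpha_j$ at a time when $\Delta Et_j=\theta_j$ modulo $2\pi$.

Rotating or reflecting the curve changes neither $r$ nor $P_2$.
The same is true of adding a straight segment and then retracing it.
We call the last operation {\it padding}. It raises $L$ by any desired amount.

\section{Limits on time ordering}

\subsection{Arches}
We begin with a family of drives that can be solved exactly.
For $0<k<1$ let $K$ and $E$ be the complete elliptic integrals of modulus $k$, and put
\begin{equation}
\label{cxi}
c=1-2k^2=\cos\theta_0\ ,\qquad\xi=\frac{2E}{K}-1\ ,
\end{equation}
with $0<\theta_0<\pi$.
As $k$ runs from $0$ to $1$, $\xi$ falls from $1$ to $-1$ with nonzero derivative.
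For $v>0$ let $\theta(s)$ be the pendulum motion
\begin{equation}
\label{pend}
\ddot\theta=-\lambda\sin\theta\ ,\qquad\lambda=v^{-2}\ ,\qquad\theta(0)=-\theta_0\ ,\qquad\dot\theta(0)=0\ .
\end{equation}
One swing takes $2Kv$, and the piece of $\vec z(s)$ that it traces will be called an {\it arch}.
Over a swing, $\sin\theta$ has mean zero and $\cos\theta$ has mean $\xi$, so in particular $c<\xi<1$.
A curve of $n$ arches therefore has
\begin{equation}
L=2nKv\ ,\qquad\vec z(L)=x\,\vec e_1\ ,\qquad x=\xi L\ .
\end{equation}
The signed chord $x$ is negative when $\xi<0$, and $r=|x|$.
A single arch is produced by the real pulse
\begin{equation}
\label{pulse}
V_x(t)=\frac{v\,\Delta E}{2\sqrt{2(\cos\Delta Et-\cos\theta_0)}}\ ,\qquad|\Delta E\,t|<\theta_0\ ,
\end{equation}
with $V_y=0$, as follows from $\theta=\Delta Et$ and $\dot\theta^2=2\lambda(\cos\theta-c)$.

\begin{lemma}
\label{arch}
A curve of $n$ arches gives $P_2=\sin^2(\Psi/2)$, where $\Psi=n\Psi_1$ and
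\begin{equation}
\label{Psi}
\Psi_1(k,v)=2K\int_0^vg(\eta^2)\,\rmd\eta\ ,\qquad g(y)=\frac{\xi-y}{\sqrt{1-2cy+y^2}}\ .
\end{equation}
Under changes of $k$ and $v$ at fixed $n$,
\begin{equation}
\label{firstvar}
D\,\rmd\Psi=\rmd x-v^2\,\rmd L\ ,\qquad D=\sqrt{1-2cv^2+v^4}>0\ .
\end{equation}
\end{lemma}

\noindent{\it Proof.}
By (\ref{pend}), the vector $\vec m=(\cos\theta-\lambda,\ \sin\theta,\ -\dot\theta)$ satisfies $\dot{\vec m}=\vec u\times\vec m$.
Hence $|\vec m|=D/v^2$ and $\vec m\cdot\vec S=0$ for all $s$, since both hold at $s=0$.
At $s=L$ the unit vector $\vec\nu=\vec m(L)/|\vec m|$ is horizontal, so
\begin{equation}
\label{SL}
\vec S(L)=\cos\Psi\ \vec e_3+\sin\Psi\ \vec e_3\times\vec\nu
\end{equation}
for some angle $\Psi$. This gives $P_2=\sin^2(\Psi/2)$.
As $v\to0$, $\vec S(L)\to\vec e_3$ locally uniformly in $k$.
We may therefore take $\Psi$ to be a smooth real function of $(k,v)$ that vanishes as $v\to0$.

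Put $\vec q=\vec m\times\vec S$, so that $\dot{\vec q}=\vec u\times\vec q$ and $\vec S\times\vec q=\vec m$.
Use $\tau=s/L$ as the variable, with control $\vec w=L\vec u$, and vary $k$ and $v$ at fixed $\tau$.
Linearizing (\ref{sys}) gives
$$\frac{\rmd}{\rmd\tau}\left(\lambda\,\delta z_1+\vec q\cdot\delta\vec S\right)=(\lambda\vec e_1+\vec m)\cdot\delta\vec w=\vec u\cdot\delta\vec w=\delta L\ ,$$
where we used that $\delta\vec w$ is horizontal and $|\vec w|=L$.
At $\tau=1$, (\ref{SL}) shows that $\vec q=-|\vec m|\,\partial\vec S/\partial\Psi$.
The variation of $\vec\nu$ changes $\vec S(L)$ only along $\vec\nu$, which is perpendicular to $\vec q$.
Integration over $\tau$ thus yields $\lambda\,\delta x-|\vec m|\,\delta\Psi=\delta L$, which is (\ref{firstvar}).
At fixed $k$ this reads $\partial\Psi/\partial v=2nKg(v^2)$, and (\ref{Psi}) follows.
\proofend

The integral (\ref{Psi}) has a closed form, which is verified in the Appendix.
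With $k'^2=1-k^2$, $\varphi=2\arctan v$, and the incomplete elliptic integrals $F(\varphi,k')$ and $E(\varphi,k')$,
\begin{equation}
\label{closed}
\Psi_1=2(E-K)\,F(\varphi,k')+2K\,E(\varphi,k')-\frac{2KvD}{1+v^2}\ .
\end{equation}
We shall also use the expansion
\begin{equation}
\label{gexp}
g(y)=\xi-(1-\xi c)\,y+O(y^2)\ ,
\end{equation}
which is uniform in $k$.

\subsection{Comparing different numbers of arches}
For $|x|<L$ there is exactly one single arch with length $L$ and chord $x$.
Its angle defines the function
\begin{equation}
\label{G}
G(L,x)=\Psi_1\!\left(k,\frac{L}{2K}\right)\ ,\qquad\mbox{where }\ \xi(k)=\frac xL\ .
\end{equation}
A curve of $n\ge1$ arches then has $\Psi=G_n(L,x)$, where
\begin{equation}
\label{Gn}
G_n(L,x)=n\,G\!\left(\frac Ln,\frac xn\right)\ .
\end{equation}
It is convenient to add the definition $G_0(L,r)=G(L,-r)$ for $r\ge0$.

\begin{lemma}
\label{inter}
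(a) Each $G_n$ extends continuously to $|x|=L$ and is strictly decreasing in $L$. For $r\ge0$,
\begin{equation}
\label{edge}
\fl G_n(r,r)=\min(r,\,2\pi n-r)\quad(n\ge0)\ ,\qquad G_n(r,-r)=-r\quad(n\ge1)\ .
\end{equation}
(b) The inequalities
\begin{equation}
\label{lace}
G_n(L,x)\le G_{n+1}(L,x)\le G_n(L,x)+2\pi
\end{equation}
hold for $n\ge1$ and $|x|<L$, and also for $n=0$ and $0\le x<L$.
\end{lemma}

\noindent{\it Proof.}
(a) By (\ref{firstvar}), $G$ is strictly decreasing in $L$ and strictly increasing in $x$.
If $k\to1$ with $L$ bounded, or if $L\to0$, then $v\to0$, and (\ref{gexp}) gives $G-x\to0$.
If $k\to0$, then $g(y)$ tends to the sign of $1-y$.
The convergence is dominated: the denominator of $g$ is $\sqrt{(y-c)^2+1-c^2}$, and $0<\xi-c<\sqrt{1-c^2}$ for $c\ge0$, so $|g|\le2$.
Since $K\to\pi/2$, the limit of $G$ is $\min(L,2\pi-L)$.
This proves (\ref{edge}), and also
\begin{equation}
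\label{Gbounds}
-L<G(L,x)<2\pi-L\qquad\mbox{for }\ |x|<L\ .
\end{equation}

(b) For $n=0$, use (\ref{Gbounds}) and the monotonicity of $G$ in $x$.
For $n\ge1$, treat $n$ in (\ref{Gn}) as a real variable. Then $k$ is fixed, $v=L/(2nK)$, and
$$\frac{\partial G_n}{\partial n}=J(v)\equiv\Psi_1-v\frac{\partial\Psi_1}{\partial v}\ .$$
It suffices to show that $0<J<2\pi$.
We have $J(0)=0$ and $\rmd J/\rmd v=-4Kv^2g'(v^2)$, where
$$g'(y)=-\frac{(1-\xi c)+(\xi-c)\,y}{(1-2cy+y^2)^{3/2}}<0\ .$$
So $J$ is increasing.
As $v\to\infty$, we have $\varphi\to\pi$, $D/(1+v^2)=1+O(v^{-2})$ and $g(v^2)=-1+O(v^{-2})$.
From (\ref{closed}),
$$J(\infty)=4(EK'+KE'-KK')=2\pi\ ,$$
where $K'$ and $E'$ are the complete integrals of modulus $k'$. The last equality is Legendre's relation~\cite{as}.
\proofend

\subsection{Arbitrary drives}
We can now state the main result.

\begin{theorem}
\label{range}
Let $A>0$, $L=2A$, $0\le r\le L$ and $0\le P\le1$.
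Choose an integer $N\ge1$ with $(N-1)\pi\le r\le N\pi$, and let $\Theta$ be the angle in the same interval for which $P=\sin^2(\Theta/2)$.
A drive with total action $A$, resonant component $r$ and transition probability $P_2=P$ exists if and only if
\begin{equation}
\label{main}
G_N(L,r)\ \le\ \Theta\ \le\ 2\pi(N-1)-G_{N-1}(L,r)\ .
\end{equation}
If $r<L$, such a drive can be made of finitely many $\sigma_x$ kicks if and only if both inequalities are strict.
\end{theorem}

Without time ordering one would have $\Theta=r$.
For $r\le\pi$, which includes all drives with $A\le\pi/2$, the condition is simply $G(L,r)\le\Theta\le-G(L,-r)$. Both limits then come from pulses of the form (\ref{pulse}).

For the proof, denote the two sides of (\ref{main}) by $\Theta_-(L)$ and $\Theta_+(L)$.
By lemma~\ref{inter}(a), both equal $r$ at $L=r$. As $L$ grows, $\Theta_-$ strictly decreases and $\Theta_+$ strictly increases.
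The statement about kicks is proved in section~\ref{kicks}.

\subsubsection{Sufficiency}
\label{suff}
If $\Theta=r$, take a straight segment of length $\ell=r$.
If $\Theta_-(L)\le\Theta<r$, there is an $\ell$ with $r<\ell\le L$ and $\Theta_-(\ell)=\Theta$. Take the curve of $N$ arches with length $\ell$ and chord $r$.
If $r<\Theta\le\Theta_+(L)$, choose $\ell$ with $\Theta_+(\ell)=\Theta$ instead. Take the curve of $N-1$ arches with chord $r$ if $N\ge2$, and the single arch with chord $-r$ if $N=1$.
In each case $P_2=P$, by lemma~\ref{arch}, and padding brings the length to $L$.

\subsubsection{Shortest drives}
\label{short}
Suppose that a drive with the given $r$ and $P$ exists, and that $\Theta\ne r$, since otherwise (\ref{main}) is trivial.
Consider the problem of steering (\ref{sys}) in least time to the compact manifold $|\vec z|=r$, $S_3=1-2P$, using horizontal controls with $|\vec u|\le1$.
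By Filippov's theorem~\cite{agsa} a solution exists, of duration $\ell\le L$.
It has $|\vec u|=1$ almost everywhere, since otherwise the same curve could be traversed faster.

Pontryagin's maximum principle~\cite{agsa} provides a constant horizontal vector $\vec p$ and a vector $\vec q(s)\perp\vec S(s)$, not both zero, with the following properties.
First, $\dot{\vec q}=\vec u\times\vec q$.
Second, $\vec u$ maximizes $\vec p\cdot\vec u+\vec q\cdot(\vec u\times\vec S)$, and the maximum is constant in $s$.
Third, $(\vec p,\vec q(\ell))$ is perpendicular to the target manifold.

Write $\vec m=\vec S\times\vec q=\vec h+m_3\vec e_3$, with $\vec h$ horizontal.
The quantity maximized is $\vec u\cdot(\vec p+\vec h)$, and $\dot{\vec m}=\vec u\times\vec m$, that is,
\begin{equation}
\label{adj}
\dot{\vec h}=m_3\,\vec u\times\vec e_3\ ,\qquad\dot m_3=(\vec u\times\vec h)\cdot\vec e_3\ .
\end{equation}
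Since $\vec S(0)=\vec e_3$, we have $m_3(0)=0$.
The target is invariant under rotations of $\vec S$ about $\vec e_3$, so also $m_3(\ell)=\vec q\cdot(\vec e_3\times\vec S)=0$.

Suppose first that the constant $|\vec p+\vec h|$ is zero.
Then $\vec h=-\vec p$ is constant, and (\ref{adj}) gives $m_3=0$ and $\vec u\times\vec p=0$.
Here $\vec p\ne0$, since otherwise $\vec q$ would vanish too.
All rotations then share one axis, so $\Theta=r$, contrary to assumption.

We may therefore normalize $|\vec p+\vec h|=1$, so that $\vec u=\vec p+\vec h$, and rotate the curve so that $\vec p=\lambda\vec e_1$ with $\lambda\ge0$.
Equations (\ref{adj}) become $\dot\theta=-m_3$ and $\dot m_3=\lambda\sin\theta$.
Thus $\theta$ is a pendulum motion that starts and ends at rest.
It is not constant, because $\Theta\ne r$.
Up to reflection, every shortest drive is therefore a curve of $n\ge1$ arches, with $x=\pm r$ and $r<\ell$.

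\subsubsection{Necessity}
It remains to show that $\Theta_-(\ell)\le\Theta\le\Theta_+(\ell)$, whatever the value of $n$ and the sign of $x$.
This implies (\ref{main}), because $\ell\le L$.
Below, $\Theta_\pm$ stands for $\Theta_\pm(\ell)$.

We first find an angle $\Psi'$ in $[\Theta_-,\Theta_+]$ with $\cos\Psi'=\cos\Theta$.
There are three cases, and each uses both parts of lemma~\ref{inter}.
\begin{enumerate}
\item If $x=r$ and $n\ge N$, put $\Psi'=G_n(\ell,r)$. Then $\Psi'\le G_n(r,r)=r$ and $\Psi'\ge G_N(\ell,r)=\Theta_-$.
\item If $x=r$ and $n<N$, put $\Psi'=2\pi n-G_n(\ell,r)$. Then $\Psi'\ge2\pi n-G_n(r,r)=r$. Also $\Psi'\le\Theta_+$, because $2\pi n-G_n$ is nondecreasing in $n$.
\item If $x=-r$, put $\Psi'=-G_n(\ell,-r)$. Then $r\le\Psi'\le-G_1(\ell,-r)=-G_0(\ell,r)\le\Theta_+$.
\end{enumerate}

If $\Psi'$ lies in $[(N-1)\pi,N\pi]$, it equals $\Theta$ and we are done.

If $\Psi'<(N-1)\pi$, then $\Theta>\Psi'\ge\Theta_-$.
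Moreover, $\Theta-(N-1)\pi$ is the distance of $\Psi'$ from $(N-1)\pi$ modulo $2\pi$, so it is at most $(N-1)\pi-\Psi'$. Hence, by (\ref{lace}),
$$\Theta\le2\pi(N-1)-\Psi'\le2\pi(N-1)-G_N(\ell,r)\le\Theta_+\ .$$

If $\Psi'>N\pi$, then $\Theta<\Psi'\le\Theta_+$, and in the same way
$$\Theta\ge2\pi N-\Psi'\ge2\pi+G_{N-1}(\ell,r)\ge\Theta_-\ .$$
This establishes (\ref{main}).

\subsection{Multiple kicks}
\label{kicks}
Let $r<L$.
If equality holds on either side of (\ref{main}), then $\Theta\ne r$, and by strict monotonicity no shorter drive has the same $r$ and $P_2$.
By section~\ref{short} the drive consists of arches, so it is not a polygon.

If both inequalities are strict, section~\ref{suff} gives a curve of length $\ell<L$ with the required $r$ and $P_2$.
Polygons of length at most $\ell$ reach points arbitrarily close to its final point $(\vec z,\vec S)$.
Now consider the vector fields $(\vec e_j,\ \vec e_j\times\vec S)$ of (\ref{sys}), with $j=1,2$.
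Their commutators of second and third order are, up to sign, $(0,\ \vec e_i\times\vec S)$ with $i=1,2,3$. Together these fields span every tangent space.
By the Chow--Rashevskii theorem~\cite{montgomery}, all points sufficiently close to $(\vec z,\vec S)$ can then be joined to it by a polygon of length less than $L-\ell$.
Adding this polygon and padding gives the required kick train.
This completes the proof of theorem~\ref{range}.
\proofend

Kick trains approach the limits rapidly.
Cut a curve of $n$ arches into $j$ equal pieces and replace each piece by its chord.
This keeps $r$ and does not increase $A$.
Each chord gives the evolution of its piece without time ordering, and $|\dot\theta|\le2k/v$.
By (\ref{comm}), the error per piece is at most $k(L/j)^3/(12v)$.
Hence $j$ kicks reproduce the extreme value of $P_2$ to within $2nkKA^2/(3j^2)$.

\subsection{Onset of time ordering}
Consider the product $\xi c$ of the quantities in (\ref{cxi}).
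It falls from $1$ to $0$ as $k^2$ goes from $0$ to $1/2$, and is then negative until $\xi$ changes sign. After that it rises from $0$ to $1$.
So the equation
\begin{equation}
\label{root}
4\xi c=1\ ,\qquad\mbox{that is,}\qquad4(2E-K)(1-2k^2)=K\ ,
\end{equation}
has exactly two roots, $k_-^2\simeq0.314$ and $k_+^2\simeq0.952$. Define
\begin{equation}
C_\pm=\left.\frac{|2E-K|}{2K^3}\right|_{k=k_\pm}\ ,\qquad C_-\simeq0.1132\ ,\qquad C_+\simeq0.0161\ .
\end{equation}

\begin{theorem}
\label{quartic}
Every drive, of any strength, satisfies
\begin{equation}
\label{A4}
-C_-A^4\ \le\ P_2-P_2^{(0)}\ \le\ C_+A^4\ .
\end{equation}
Neither constant can be lowered, even for trains of $\sigma_x$ kicks.
\end{theorem}

The proof uses three derivatives and two numerical values given in the Appendix.

\subsubsection{Weak drives}
For a single arch, (\ref{Psi}) and (\ref{gexp}) give $\Psi=x-(1-\xi c)L^3/(12K^2)+O(L^5)$.
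Since $Q=(\cos x-\cos\Psi)/2$, it follows that, uniformly in $k$,
\begin{equation}
\label{gamma}
Q=-\gamma(k)A^4+O(A^6)\ ,\qquad\gamma=\frac{2\xi(1-\xi c)}{3K^2}\ .
\end{equation}
The function $\gamma$ tends to zero as $k\to0$ and as $k\to1$, and by (\ref{d3}) its derivative has the sign of $4\xi c-1$.
Its maximum is therefore $\gamma(k_-)=C_-$ and its minimum is $\gamma(k_+)=-C_+$.
Weak arches with $k=k_\pm$, and the kick trains that approximate them, show that the constants cannot be lowered.

By section~\ref{suff}, any drive with $A\le\pi/2$ and $Q\ne0$ has the same $Q$ as a single arch of no greater action.
So (\ref{A4}) holds up to terms of order $A^6$ as $A\to0$.

\subsubsection{Drives of arbitrary strength}
Suppose that (\ref{A4}) fails for some drive.
The ratio $Q/A^4$ satisfies the bounds in the limit $A\to0$ and tends to zero as $A\to\infty$.
By theorem~\ref{range}, the set of attainable $(A,r,P_2)$ is closed.
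Hence $Q/A^4$ has a global maximum above $C_+$, or a global minimum below $-C_-$, at some $A>0$.

Replace the extremal drive by the curve of $n$ arches constructed in section~\ref{suff}.
This curve cannot be shorter, since that would increase $|Q|/A^4$.
So $Q/L^4$ is stationary with respect to $x$ and $L$ within the family of curves with $n$ arches.
With $Q=(\cos x-\cos\Psi)/2$ and (\ref{firstvar}), the two conditions are
\begin{equation}
\label{stat}
\sin\Psi=D\sin x\ ,\qquad Q=-\frac18Lv^2\sin x\ .
\end{equation}
In particular $\sin x\ne0$, and
\begin{equation}
\label{value}
\frac{Q}{A^4}=-\frac{\sin x}{x}\,\frac{\xi}{2n^2K^2}\ .
\end{equation}
The second condition in (\ref{stat}) also gives $\cos\Psi=\cos x+\frac14Lv^2\sin x$.
Inserting this and the first condition into $\sin^2\Psi+\cos^2\Psi=1$, we obtain for $n=1$
\begin{equation}
\label{crit}
4\xi c=x\cot x+\frac{x^2}{2\xi K^2}+\frac{x^4}{32\xi^3K^2}\ .
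\end{equation}

Consider a maximum above $C_+$.
Since $Q\le1$ and $C_+>0.016$, we have $A<\pi$ and so $r<2\pi$.
If $\pi<r<2\pi$, then $Q>0$ means $\Theta<r$, so $n=2$.
On this interval $|\sin r|/r<1/4$. With $K>\pi/2$, (\ref{value}) gives $Q/A^4<1/(8\pi^2)<0.013$, a contradiction.
If $r<\pi$, then $\Theta>r$, so $n=1$, $x=-r$ and $\xi<0$.
Now (\ref{crit}) gives $4\xi c<x\cot x<1$, and hence $k<k_+$.
By (\ref{d2}), $\xi/K^2$ decreases between $k$ and $k_+$.
So (\ref{value}) gives $Q/A^4<|\xi|/(2K^2)<C_+$, again a contradiction.

Finally, consider a minimum below $-C_-$, where $C_->0.113$.
By (\ref{value}), $|Q|/A^4\le2|\sin x|/(\pi^2n^2|x|)$. This forces $n=1$ and $|x|<2$, and then $\xi>0$ and $x>0$ because $Q<0$.
Equation (\ref{value}) also gives $\xi/(2K^2)>C_-$.
As $\xi/K^2$ decreases while $\xi>0$, it follows that $k<k_-$, and so $4\xi c>1$.
For $k<k_-$ the Appendix shows that $\xi K^2>1.97$ and $\xi^3K^2>0.85$.
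Using $x\cot x\le1-x^2/3-x^4/45$ in (\ref{crit}), we find
$$4\xi c<1-0.079\,x^2+0.015\,x^4<1\qquad\mbox{for }\ 0<x<2\ .$$
This last contradiction proves theorem~\ref{quartic}.
\proofend

\section{Calculations}
In this section the theorems are applied to some cases of interest.
The decimal values are approximate evaluations of the closed formulas above.

\subsection{Two kicks}
The coefficient of $A^4$ in (\ref{twokicks}) ranges from $-1/12$ to $0$.
Two equal and opposite kicks therefore give about three quarters of the largest possible suppression by weak drives, and they miss the enhancement altogether.

Theorem~\ref{quartic} also separates time ordering from the effect of interchanging pulses, a distinction stressed in~\cite{shakov}.
Interchanging a $\sigma_x$ kick and a $\sigma_y$ kick changes $P_2$ by up to $\sin2\alpha_1\sin2\alpha_2$.
For the values $\alpha_1=0.1\pi$ and $\alpha_2=0.15\pi$ used there, this is about $0.48$.
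The change in $Q$ is at most $(C_++C_-)A^4<0.05$.
The remainder is present even without time ordering, because the interchange alters $r$.

\subsection{Drives with no resonant component}
If $r=0$, any transition is due to time ordering.
The optimal curve is a single closed arch. Its modulus solves $2E=K$, which gives $k_0^2\simeq0.8261$ and $K_0\simeq2.3210$.
By theorem~\ref{range}, the largest transition probability is $\sin^2(\Theta/2)$, where $\Theta$ is the smaller of $\pi$ and
\begin{equation}
\label{loop}
-G(2A,0)=2K_0\int_0^{A/K_0}\frac{\eta^2\,\rmd\eta}{\sqrt{1+2(2k_0^2-1)\eta^2+\eta^4}}\ .
\end{equation}
The square root is at least $1$, so
\begin{equation}
P_2\le\frac{A^6}{9K_0^4}\simeq\frac{A^6}{261}\ ,
\end{equation}
and the constant is approached as $A\to0$.
By comparison, three equal kicks with phases $0$, $2\pi/3$ and $4\pi/3$ give $P_2=\sin^6(A/3)\simeq A^6/729$.
At $A=\pi/2$, where a single kick would transfer all of the population, (\ref{loop}) allows a transfer of only about $4\%$.

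\subsection{The largest possible effect}
The value $Q=-1$ requires $P_2=0$, with $r$ an odd multiple of $\pi$.
For $r=\pi$, theorem~\ref{range} shows that the least action solves
\begin{equation}
G(2A,\pi)=0\ ,\qquad A\simeq2.62\ .
\end{equation}
By (\ref{Gbounds}) this root has $L<2\pi$, so larger values of $r$ cannot compete.

The value $Q=1$ requires $P_2=1$, with $r$ an even multiple of $\pi$.
For $r=0$ and $r=2\pi$ the least actions solve, respectively,
\begin{equation}
G(2A,0)=-\pi\qquad\mbox{and}\qquad2G(A,\pi)=\pi\ .
\end{equation}
The first root has $L<3\pi$ by (\ref{Gbounds}), which excludes $r\ge4\pi$.
The least action for $Q=1$ is thus the smaller of the two roots.
They are nearly equal, $A\simeq3.825$ for the closed arch and $A\simeq3.823$ for the pair of arches.
The three equal kicks described above need $A=3\pi/2\simeq4.71$.

\section{Discussion}
Only the form (\ref{VI}) of the coupling enters the proof of (\ref{main}) and (\ref{A4}).
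These bounds therefore remain valid if the level splitting depends on time.
They also hold in the adiabatic representation, where the coupling has the same form and a monotonic sweep has $A\le\pi/2$~\cite{wei}.
In each case the two numbers $A$ and $r$ give a guaranteed interval for $P_2$ without solving the Schr\"odinger equation. No narrower interval can be deduced from these two numbers for the class of drives considered here.

Several questions are not settled by this work.
We have not found the exact range for a fixed number of kicks, only an upper bound on its distance from the limiting range.
The bounds concern probabilities and say nothing about the phases in $\hat U$.
The reduction to a pendulum also relies on there being only two states.

\vskip 2em
In summary, the time ordering effect, previously evaluated for particular kicks and pulses, has been bounded exactly for all drives of a two-state system.
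The limits are given by one elliptic integral and are reached by drives with $N$ or $N-1$ arches, where $N$ is fixed by the resonant component.
Every value strictly between the limits is reached by a finite train of kicks.
The effect never leaves the range from $-C_-A^4$ to $C_+A^4$, so a weak drive can lose about seven times as much transition probability to time ordering as it can gain.

\appendix
\section*{Appendix}
\setcounter{section}{1}
Here we collect the elliptic integral formulas used above.

To verify (\ref{closed}), note that $\varphi=2\arctan v$ gives $\rmd\varphi/\rmd v=2/(1+v^2)$ and $\sqrt{1-k'^2\sin^2\varphi}=D/(1+v^2)$.
The derivative of the right side of (\ref{closed}) with respect to $v$ is then
$$\frac{4(E-K)}{D}+\frac{2KD}{1+v^2}-\frac{4Kv^2(v^2-c)}{D(1+v^2)}=\frac{2K(\xi-v^2)}{D}\ .$$
Both sides of (\ref{closed}) vanish at $v=0$.

Next let ${\cal D}=(1-c^2)\,\rmd/\rmd(k^2)$.
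The standard derivatives of $K$ and $E$ take the form
$${\cal D}K=(\xi-c)K\ ,\qquad{\cal D}\xi=-(1-2\xi c+\xi^2)\ ,\qquad{\cal D}c=-2(1-c^2)\ ,$$
where $1-2\xi c+\xi^2>0$. The product rule gives
\begin{eqnarray}
\label{d1}
{\cal D}(\xi K^2)=-(1-\xi^2)K^2\ ,\\
\label{d2}
{\cal D}(\xi/K^2)=-(1-4\xi c+3\xi^2)/K^2\ ,\\
\label{d3}
{\cal D}\gamma=\frac{2}{3K^2}\,(4\xi c-1)(1-2\xi c+\xi^2)\ .
\end{eqnarray}

Two tabulated values~\cite{as} enter the proof of theorem~\ref{quartic}.
At $k^2=0.32$, $K=1.7258$ and $E=1.4364$ to four decimals.
These give $4\xi c<0.96$, $\xi>0.66$, $\xi K^2>1.97$ and $\gamma>0.113$.
Hence $k_-^2<0.32$ and $C_->0.113$.
Both $\xi$ and, by (\ref{d1}), $\xi K^2$ decrease with $k$. So $\xi K^2>1.97$ and $\xi^3K^2>0.85$ for all $k<k_-$.
At $k^2=0.95$, $K=2.9083$ and $E=1.0605$.
These give $-\gamma>0.016$, and hence $C_+>0.016$.

\end{document}
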